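\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Af}{\mathbb A_{\rm f}}
\newcommand{\HH}{\mathrm H}
\newcommand{\Ga}{\Gamma}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\discr}{discr}

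\title{A short proof of the implications between\\ uniformity conjectures for\\ abelian varieties and K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Orr, Skorobogatov and Zarhin showed that Coleman's conjecture on endomorphism rings gives uniform bounds for N\'eron--Severi lattices of K3 surfaces and for Brauer groups of abelian varieties and K3 surfaces. We give a short proof of their theorem that uses neither Faltings' theorems nor the theory of Shimura varieties. It also shows that uniform bounds for Brauer groups pass from abelian varieties to K3 surfaces with no condition on the N\'eron--Severi lattice.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This paper gives a simpler proof of the main theorem of Orr, Skorobogatov and Zarhin \cite{OSZ}, which relates five conjectures about varieties over number fields of bounded degree.

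For a variety $Y$ over a field $k$ with algebraic closure $\bar k$, put $\ov Y=Y\times_k\bar k$ and $\Ga=\Ga_k=\Gal(\bar k/k)$. Let $\Br(Y)$ be the cohomological Brauer group and let $\Br_0(Y)$ be the image of $\Br(k)$ in it. The first two conjectures are recorded in \cite{Sha}, the third in \cite{VA}, and the last two in \cite{OSZ}. In each of them $d$ and $g$ are arbitrary positive integers.

\medskip

\noindent{\bf Coleman's conjecture.} {\em As $A$ runs through the $g$-dimensional abelian varieties over number fields of degree $d$, the rings $\End(\ov A)$ fall into finitely many isomorphism classes.}

\medskip

\noindent{\bf Shafarevich's conjecture.} {\em As $X$ runs through the K3 surfaces over number fields of degree $d$, the lattices $\NS(\ov X)$ fall into finitely many isomorphism classes.}

\medskip

\noindent{\bf V\'arilly-Alvarado's conjecture.} {\em For K3 surfaces $X$ over number fields of degree $d$, the order of $\Br(X)/\Br_0(X)$ is bounded in terms of $d$ and the lattice $\NS(\ov X)$.}

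\medskip

\noindent{\bf Conjecture Br(AV).} {\em For $g$-dimensional abelian varieties $A$ over number fields of degree $d$, the order of $\Br(\ov A)^\Ga$ is bounded in terms of $d$ and $g$.}

\medskip

\noindent{\bf Conjecture Br(K3).} {\em For K3 surfaces $X$ over number fields of degree $d$, the order of $\Br(\ov X)^\Ga$ is bounded in terms of $d$.}

\begin{theo}\label{main}
The following implications hold:
$$\begin{array}{ccccc}
\text{\rm Coleman}&\Longrightarrow&\text{\rm Shafarevich}&&\\
\Downarrow&&&&\\
\text{\rm Br(AV)}&\Longrightarrow&\text{\rm Br(K3)}&\Longrightarrow&\text{\rm V\'arilly-Alvarado.}
\end{array}$$
Moreover, the conjunction of Shafarevich's and V\'arilly-Alvarado's conjectures implies {\rm Br(K3)}.
\end{theo}

This contains all four implications of the main diagram of \cite{OSZ}. It is slightly stronger, because there Br(K3) follows from Br(AV) only with the help of Shafarevich's conjecture. The theorem also holds if Coleman's conjecture is stated for $\End(A)$. Indeed, that version implies the one above, since all endomorphisms of $\ov A$ are defined over $k(A[3])$ by \cite[Thm.~2.4]{Sil}.

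Let us recall some earlier work. The individual groups $\Br(\ov A)^\Ga$ and $\Br(\ov X)^\Ga$ are finite by \cite{SZ}. The conjectures are known in the case of complex multiplication \cite{OS}; for $\ell$-primary bounds in one-parameter families see \cite{CC,BBV}. R\'emond \cite{Rem} derived uniform bounds for isogenies and torsion from Coleman's conjecture. Gaudron and R\'emond \cite{GR} constructed a distinguished member of the class of abelian varieties isogenous to subvarieties of powers of $A$, and bounded $|\Br(\ov A)^\Ga|$ and several other invariants in terms of $\dim(A)$ and the discriminant of its endomorphism ring.

In \cite{OSZ} the passage from Coleman's conjecture to Br(AV) treats large primes and small primes separately. It relies on Faltings' theorems on Tate modules, on the structure theory of orders, and on Serre's theorem on semisimplicity of tensor products. We replace all this by one observation: an abelian variety $B$ maps to each of its abelian subvarieties by a homomorphism that restricts there to multiplication by the discriminant of $\End(B)$. This is an explicit form of Bertrand's uniform version of Poincar\'e reducibility \cite{Ber}, and its proof is an orthogonal projection. We apply it to the quotient of $A\times A^\vee$ by the graph of a Galois equivariant map $A[n]\to A^\vee[n]$. The use of such graphs goes back to Tate and Zarhin, see \cite{Zar}.

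For K3 surfaces one needs a Kuga--Satake variety \cite{KS} over an extension of bounded degree. In \cite{OSZ} it comes from canonical models of orthogonal and spin Shimura varieties, moduli spaces of K3 surfaces, and the rationality of the period map. We keep the device of embedding the primitive cohomology into a fixed unimodular lattice, which is due to Orr--Skorobogatov \cite{OS} and She \cite{She}, after Charles \cite{Cha}. The Clifford algebra of our lattice is a matrix algebra over $\Z$. This gives a Kuga--Satake variety which is principally polarised and {\em unique}, hence isomorphic to its conjugates, and the bound on the degree follows at once. To compare conjugates we use Deligne's theorem on absolute Hodge classes, in the tradition of \cite{Del,And2,MP}. That theorem concerns the rational cohomology of a single complex variety, and it also underlies the results of \cite{MP} used in \cite{OSZ}. Everything else that we quote in the proof is textbook material.

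The paper is organised as follows. Section \ref{prelim} sets up the linear algebra. Section \ref{av} deduces Br(AV) from Coleman's conjecture. In Section \ref{shaf} we construct the Kuga--Satake variety and deduce Shafarevich's conjecture from Coleman's. The remaining three implications are proved in Section \ref{k3}.

\section{Preliminaries}\label{prelim}

Throughout, $k$ is a subfield of $\CC$ and $\bar k$ is its algebraic closure in $\CC$. For a free abelian group $H$ of finite rank we write $H^*=\Hom(H,\Z)$, $H_\Q=H\otimes\Q$ and $\wh H=H\otimes\wh\Z$. We put $\Af=\wh\Z\otimes\Q$.

\subsection{Lattices}

By a {\em Hodge--Galois module} over $k$ we mean a free abelian group $H$ of finite rank with a Hodge structure of weight $0$ and a continuous linear action of $\Ga$ on $\wh H$ that preserves $\wh N$. Here $N=N(H)=H\cap H^{0,0}$ is the group of Hodge classes. A {\em morphism} is a morphism of integral Hodge structures which is $\Ga$-equivariant after tensoring with $\wh\Z$. The formula
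$$\Br(H)=(H/N)\otimes\Q/\Z$$
defines an additive functor to $\Ga$-modules. Let $\nu(H)\leq\infty$ be the exponent of $\Br(H)^\Ga$; equivalently, $\nu(H)$ is the supremum of the orders of its elements. Then
\begin{equation}\label{order}
|\Br(H)^\Ga|\leq\nu(H)^{\rk(H)}.
\end{equation}
If $i:H\to H'$ and $j:H'\to H$ are morphisms such that $ji$ is multiplication by a positive integer $m$, then functoriality gives
\begin{equation}\label{retract}
\nu(H)\leq m\,\nu(H').
\end{equation}

We call $H$ {\em unimodular} if it is equipped with a unimodular symmetric bilinear form $(x.y)$ that is compatible with the Hodge structure, $\Ga$-invariant, and non-degenerate on $N$. In this case we write $T=T(H)=N^\perp$ and $\delta(H)=|\discr(N)|=|N^*/N|$. The next lemma is standard; for (c) compare \cite[Lemma 2.2]{OSZ}.

\begin{lem}\label{lattice}
Let $H$ be a unimodular Hodge--Galois module and let $\delta=\delta(H)$. Then

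{\rm (a)} $N^*/N\cong T^*/T$, and the $\Ga$-modules $\Br(H)$ and $T^*\otimes\Q/\Z$ are isomorphic;

{\rm (b)} $\delta H\subset N\oplus T$;

{\rm (c)} every element of $\delta\cdot\Br(H)^\Ga$ lifts to $(H\otimes\Q/\Z)^\Ga$.
\end{lem}
{\em Proof.} The sublattices $N$ and $T$ are primitive, and each is the orthogonal complement of the other. By unimodularity the form induces isomorphisms $H/T\cong N^*$ and $H/N\cong T^*$. Hence $N^*/N\cong H/(N\oplus T)\cong T^*/T$, and we get (a) and (b). By (b), $\delta$ times the orthogonal projection to $T_\Q$ defines a map $H/N\to H$. It is compatible with $\Ga$, and its composition with $H\to H/N$ is $\delta$. Tensoring with $\Q/\Z$ gives (c). $\Box$

\subsection{Abelian varieties and K3 surfaces}

Let $Y$ be an abelian variety or a K3 surface over $k$. Comparison with \'etale cohomology makes $\HH^2(Y):=\HH^2(Y(\CC),\Z(1))$ a Hodge--Galois module, with $N=\NS(\ov Y)$. The cohomology of $Y(\CC)$ is torsion-free, so $\HH^2(\ov Y,\mu_n)=\HH^2(Y)/n$, and the Kummer sequence gives
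$$\Br(\ov Y)=\Br(\HH^2(Y)).$$
For a K3 surface $X$ the intersection form makes $\HH^2(X)$ unimodular. We write $T(X)=T(\HH^2(X))$ for the transcendental lattice.

For an abelian variety $A$ over $k$ write $\HH_1(A)=\HH_1(A(\CC),\Z)$ and $\HH^1(A)=\HH_1(A)^*$. Two abelian varieties $A$ and $A'$ over $k$ give a Hodge--Galois module
$$H(A,A')=\Hom(\HH_1(A),\HH_1(A')),$$
with $N=\Hom(\ov A,\ov{A'})$ and $H(A,A')/n=\Hom(A[n],A'[n])$. We give $E(A)=H(A,A)$ the unimodular form $\Tr(xy)$, where $\Tr$ is the trace on $\HH_1(A)$. This form is non-degenerate on $\End(\ov A)$ by the positivity of the Rosati involution \cite[\S21, Thm.~1]{Mum}. We put $\delta(A)=\delta(E(A))$.

\begin{lem}\label{coleman}
Coleman's conjecture for a pair $(d,g)$ implies that $\delta(A)$ is bounded for $g$-dimensional abelian varieties $A$ over number fields of degree $d$.
\end{lem}
{\em Proof.} The number $\delta(A)$ is determined by the ring $R=\End(\ov A)$ and the $R_\Q$-module $\HH_1(A)_\Q$. Since $R_\Q$ is semisimple, it has only finitely many isomorphism classes of modules of dimension $2g$. $\Box$

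\medskip

The Weil pairing gives $\HH_1(A^\vee)=\HH^1(A)(1)$, so $H(A,A^\vee)=(\HH^1(A)\otimes\HH^1(A))(1)$. We also have $\HH^2(A)=(\wedge^2\HH^1(A))(1)$. The map $x\wedge y\mapsto x\otimes y-y\otimes x$ followed by $x\otimes y\mapsto x\wedge y$ is multiplication by $2$. Next, $E(A)=(\HH^1(A)\otimes\HH^1(A^\vee))(1)$ is a K\"unneth summand of $\HH^2(A\times A^\vee)$. Thus (\ref{retract}) gives
\begin{equation}\label{compare}
\nu(\HH^2(A))\leq 2\,\nu(H(A,A^\vee)),\qquad \nu(E(A))\leq\nu(\HH^2(A\times A^\vee)).
\end{equation}

\section{Coleman implies Br(AV)}\label{av}

We begin with the explicit form of Poincar\'e reducibility.

\begin{lem}\label{poincare}
Let $A'$ be an abelian subvariety of an abelian variety $B$ over $k$. There is a homomorphism $r:\ov B\to\ov{A'}$ whose restriction to $\ov{A'}$ is multiplication by $\delta(B)$.
\end{lem}
{\em Proof.} Write $R=\End(\ov B)$ and $\delta=\delta(B)$. The subgroup $\HH_1(A')\subset\HH_1(B)$ is primitive, so it is the image of a projector $\pi\in E(B)$. By the usual Poincar\'e reducibility theorem, $\HH_1(A')_\Q$ is also the image of a projector $\varepsilon\in R_\Q$. As these projectors have the same image in $\HH_1(B)_\Q$, we have
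\begin{equation}\label{proj}
\varepsilon\pi=\pi,\qquad\pi\varepsilon=\varepsilon.
\end{equation}
By Lemma \ref{lattice}(b) we can write $\delta\pi=r+t$ with $r\in R$ and $t\in R^\perp$. Left and right multiplication by $\varepsilon$ preserve $R_\Q$. They also preserve $R_\Q^\perp$, because $\Tr(xy)=\Tr(yx)$. Multiplying (\ref{proj}) by $\delta$ and taking components in $R_\Q$, we get $\varepsilon r=r$ and $r\varepsilon=\delta\varepsilon$. The first equality says that $r$ maps $\ov B$ into $\ov{A'}$, and the second says that $r$ acts on $\ov{A'}$ as $\delta$. $\Box$

\begin{prop}\label{hom}
Let $A$ and $A'$ be abelian varieties over $k$. Suppose that $\delta(B)\leq D$ for every abelian variety $B$ over $k$ that is $k$-isogenous to $A\times A'$. Then $\nu(H(A,A'))\leq D^2$.
\end{prop}
{\em Proof.} Write $H=H(A,A')$ and let $\beta\in\Br(H)^\Ga$. Since $H$ is a direct summand of $E(A\times A')$, Lemma \ref{lattice}(c) shows that $\delta(A\times A')\beta$ is the image of a $\Ga$-invariant element $u\otimes\frac1n$ of $H\otimes\Q/\Z$. Invariance means that $u$ induces a $\Ga$-equivariant map $A[n]\to A'[n]$. Its graph $G$ is a finite $\Ga$-stable subgroup of $A\times A'$, so
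$$B=(A\times A')/G$$
is an abelian variety over $k$. As $G$ meets $0\times A'$ trivially, $A'$ embeds into $B$.

Let $r:\ov B\to\ov{A'}$ be as in Lemma \ref{poincare}. Its pullback to $\ov A\times\ov{A'}$ has the form $(x,y)\mapsto\delta(B)y-f(x)$, with $f\in\Hom(\ov A,\ov{A'})=N(H)$. This map vanishes on $G$, so $\delta(B)u\equiv f\bmod nH$. Hence $\delta(B)u\otimes\frac1n$ goes to zero in $\Br(H)$, that is, $\delta(B)\delta(A\times A')\beta=0$. $\Box$

\begin{theo}\label{brav}
Let $A$ be an abelian variety of dimension $g$ over $k$. If $\delta(B)\leq D$ for every abelian variety $B$ over $k$ that is $k$-isogenous to $A^2$, then
$$|\Br(\ov A)^\Ga|\leq(2D^2)^{g(2g-1)}.$$
In particular, Coleman's conjecture for $(d,2g)$ implies {\rm Br(AV)} for $(d,g)$.
\end{theo}
{\em Proof.} Since $A^\vee$ is $k$-isogenous to $A$, Proposition \ref{hom} and (\ref{compare}) give $\nu(\HH^2(A))\leq 2D^2$. Now apply (\ref{order}). The last statement follows from Lemma \ref{coleman}. $\Box$

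\section{Coleman implies Shafarevich}\label{shaf}

For the rest of the paper we put
$$L=U^{\oplus2}\oplus E_8(-1)^{\oplus3},\qquad g=2^{13},\qquad c=|\GL(2g,\F_3)|,$$
where $U$ is the hyperbolic plane. The lattice $L$ is even and unimodular, of signature $(2,26)$. For $v\in L$ let $q(v)=(v.v)/2$.

A Hodge structure of weight $0$ on $L$ is {\em of K3 type} if it is compatible with the form, its types are $(1,-1)$, $(0,0)$, $(-1,1)$, and $\Pi=L_\R\cap(L^{1,-1}\oplus L^{-1,1})$ is a positive definite plane. The element $\exp(t\sqrt{-1})$ of the unit circle then acts trivially on $\Pi^\perp$ and rotates $\Pi$ through the angle $2t$, for a suitable orientation of $\Pi$.

\begin{defi}
Fix a Hodge structure of K3 type on $L$. A {\em Kuga--Satake triple} $(A,\theta,i)$ consists of a complex abelian variety $A$ of dimension $g$, a principal polarisation $\theta$ of $A$, and a morphism of integral Hodge structures $i:L\to E(A)$ such that, for all $v\in L$, we have $i(v)^2=q(v)$ and $i(v)$ is skew-adjoint for the Riemann form of $\theta$.
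\end{defi}

\begin{lem}\label{unique}
For each Hodge structure of K3 type on $L$, a Kuga--Satake triple exists and is unique up to isomorphism.
\end{lem}
{\em Proof.} Let $C$ be the Clifford algebra of $L$ over $\Z$, with relations $v^2=q(v)$. Since $L$ is even unimodular of rank $28$, this is an Azumaya algebra of rank $2^{28}$ \cite[Ch.~IV, \S2]{Knu}. As $\Br(\Z)=0$, we have $C=\End(S)$ with $S\cong\Z^{2g}$. By Morita equivalence, every left $C$-module that is free of rank $2g$ over $\Z$ is isomorphic to $S$, by an isomorphism unique up to sign. Apply this to $S^*$, with $v\in L$ acting by minus its transpose. We obtain a unimodular bilinear form $\psi$ on $S$, unique up to sign, such that
$$\psi(vx,y)=-\psi(x,vy)\qquad\text{for all }v\in L.$$

Choose an orthogonal basis $e_1,\ldots,e_{28}$ of $L_\R$ such that $e_1,e_2$ span $\Pi$, with $q(e_1)=q(e_2)=1$ and $q(e_a)=-1$ for $a\geq3$. Put $J=e_1e_2$. Then $J^2=-1$, and $J$ anticommutes with $e_1,e_2$ and commutes with the other $e_a$. Let $A$ be the torus $S_\R/S$ with the complex structure $J$. Conjugation by $\exp(tJ)$ fixes $\Pi^\perp$ pointwise and rotates $\Pi$ through $2t$. So, after exchanging $e_1$ and $e_2$ if necessary, the inclusion $i:L\to C=E(A)$ is a morphism of Hodge structures.

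For every $a$ we have $e_aJe_a=-J$. Hence the form $b(x,y)=\psi(x,Jy)$ satisfies
$$b(e_ax,e_ay)=-\psi(x,e_aJe_ay)=b(x,y).$$
The $e_a$ generate a finite group, so they preserve a positive definite symmetric form on $S_\R$. This group spans $\End(S_\R)$, so every invariant bilinear form is a multiple of that one. Thus $b$ is symmetric, and it is positive definite for exactly one choice of the sign of $\psi$. Finally, $J$ is skew-adjoint for $\psi$, so $\psi(x,Jy)=\psi(y,Jx)=-\psi(Jy,x)$ and $\psi$ is alternating. Therefore $\psi$ is the Riemann form of a principal polarisation $\theta$. This proves existence.

Let $(A',\theta',i')$ be another triple. Then $i'$ makes $\HH_1(A')$ a $C$-module, which we can identify with $S$, so that $i'=i$. Let $J'$ be the complex structure of $A'$. Since $i'$ is a morphism of Hodge structures, conjugation by $\exp(tJ')$ and by $\exp(tJ)$ agree on $L_\R$. Differentiating, we see that $J'-J$ commutes with $L$, and so is a scalar. Both $J$ and $J'$ have trace zero, hence $J'=J$. The Riemann form of $\theta'$ is $\pm\psi$, and positivity fixes the sign. $\Box$

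\medskip

Now let $X$ be a K3 surface over a number field $k$. We use $X$ to make $L$ a unimodular Hodge--Galois module. Choose a primitive ample class $\lambda\in\NS(\ov X)^\Ga$, write $(\lambda.\lambda)=2n$, and let $P=\lambda^\perp\subset\HH^2(X)$. By \cite[Ch.~14, Example 1.11]{Huy},
$$P\cong U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus\langle-2n\rangle.$$
Write $n-1=a_1^2+a_2^2+a_3^2+a_4^2$ with $a_1,\ldots,a_4\in\Z$. In its usual coordinates $E_8$ contains all vectors of $\Z^8$ with even sum. In particular, it contains
$$(1,\,1,\,a_1+a_2,\,a_1-a_2,\,a_3+a_4,\,a_3-a_4,\,0,\,0).$$
This vector has square $2n$, and it is primitive because its product with $(1,0,\ldots,0,1)$ is $1$. We obtain a primitive embedding $P\subset L$. Let $W$ be the orthogonal complement of $P$ in $L$.

Give $W$ the Hodge type $(0,0)$ and the trivial Galois action. This defines a Hodge structure of K3 type on $L$ and an action of $\Ga$ on $L\otimes\Af$ by isometries. The action preserves $\wh L$. Indeed, the projection $p$ of $v\in\wh L$ to $P\otimes\Af$ lies in $P^*\otimes\wh\Z$. Since $P$ is primitive in the unimodular lattice $\HH^2(X)$, the vector $p$ is also the projection of some $h\in\HH^2(X)\otimes\wh\Z$. As $\Ga$ fixes $W$ and $\lambda$, for $\sigma\in\Ga$ we have
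$$\sigma v-v=\sigma p-p=\sigma h-h\in\wh P.$$

The lattice $T(X)$ is primitive in $P$, hence in $L$. Its orthogonal complement in $L$ is exactly $N(L)$. So $L$ is a unimodular Hodge--Galois module with $T(L)=T(X)$, and Lemma \ref{lattice}(a) gives isomorphisms
\begin{equation}\label{same}
\NS(\ov X)^*/\NS(\ov X)\cong N(L)^*/N(L),\qquad\Br(\ov X)\cong\Br(L),
\end{equation}
the second of which is $\Ga$-equivariant.

To descend the Kuga--Satake triple of $L$ we need the following theorem of Deligne, see \cite[Thm.~6.25 and Prop.~6.26(d)]{DM} or \cite[Thms.~0.6.2 and 7.1]{And1}. For a complex variety $Y$ and $\sigma\in\Aut(\CC)$, we write $\sigma Y$ for the conjugate variety and $\sigma_*$ for the canonical isomorphism from the \'etale (co)homology of $Y$ to that of $\sigma Y$.

\begin{theo}[Deligne]\label{deligne}
Let $Y$ be a product of complex abelian varieties and projective K3 surfaces, and let $\sigma\in\Aut(\CC)$. Then $\sigma_*:\HH^{2m}(Y,\Af(m))\to\HH^{2m}(\sigma Y,\Af(m))$ sends rational Hodge classes to rational Hodge classes.
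\end{theo}

\begin{prop}\label{ks}
Let $X$ be a K3 surface over a number field $k$, and let $L$ be the Hodge--Galois module constructed above. There exist an extension $k'/k$ of degree at most $c^2$, an abelian variety $A$ of dimension $g$ over $k'$, and mutually adjoint morphisms
$$i:L\to E(A),\qquad j:E(A)\to L$$
of Hodge--Galois modules over $k'$ such that $ji$ is multiplication by $g$.
\end{prop}
{\em Proof.} Let $(A,\theta,i)$ be the Kuga--Satake triple of $L$. The group $\Aut(\CC/k)$ acts on $\wh L$ through its quotient $\Ga$. For $\sigma\in\Aut(\CC/k)$ define
$$i_\sigma:\wh L\to E(\sigma A)\otimes\wh\Z,\qquad i_\sigma(v)=\sigma_*\circ i(\sigma^{-1}v)\circ\sigma_*^{-1}.$$
We claim that $(\sigma A,\sigma\theta,i_\sigma)$ is a Kuga--Satake triple for the same Hodge structure on $L$.

If $v\in W$, then $i(v)$ is an endomorphism of $A$, and $i_\sigma(v)$ is the conjugate endomorphism of $\sigma A$. The restriction of $i$ to $P$, extended by $\lambda\mapsto0$, is a Hodge class in
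$$\Hom(\HH^2(X),E(A))_\Q=\HH^2(X)_\Q\otimes E(A)_\Q\subset\HH^4(X_\CC\times A\times A^\vee,\Q(2)).$$
Since $X$ and $\lambda$ are fixed by $\sigma$, the image of this class under $\sigma_*$ is the restriction of $i_\sigma$ to $P$, extended in the same way. By Theorem \ref{deligne} it is again a rational Hodge class. Thus $i_\sigma$ comes from a morphism of rational Hodge structures $L_\Q\to E(\sigma A)_\Q$. Being also integral over $\wh\Z$, it sends $L$ to $E(\sigma A)$. We have $i_\sigma(v)^2=q(\sigma^{-1}v)=q(v)$. Finally, $i_\sigma(v)$ is skew-adjoint because $\sigma_*$ transports the Weil pairing of $\theta$ to that of $\sigma\theta$. This proves the claim, so Lemma \ref{unique} gives
\begin{equation}\label{conj}
(\sigma A,\sigma\theta,i_\sigma)\cong(A,\theta,i)\qquad\text{for all }\sigma\in\Aut(\CC/k).
\end{equation}

Principally polarised abelian varieties of dimension $g$ with a basis of the $3$-torsion have a quasi-projective fine moduli scheme over $\Q$ \cite[Ch.~7, \S3]{MFK}. A basis of $A[3]$ turns $(A,\theta)$ into a complex point of this scheme. There are $c$ bases, so by (\ref{conj}) the orbit of this point under $\Aut(\CC/k)$ has at most $c$ elements. The point is therefore defined over an extension $k_1/k$ of degree at most $c$, and the universal family gives a model of $(A,\theta)$ over $k_1$.

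For $\sigma\in\Aut(\CC/k_1)$ this model identifies $(\sigma A,\sigma\theta)$ with $(A,\theta)$. Then $i_\sigma$ is the translate of $i$ under the natural continuous action of $\Ga_{k_1}$ on $\Hom(L,E(A))\otimes\wh\Z$. By (\ref{conj}) each $i_\sigma$ is conjugate to $i$ by an element of $\Aut(A_\CC,\theta)$. This group acts faithfully on $A[3]$ by \cite[\S21, Thm.~5]{Mum}, so it has order at most $c$. Hence the stabiliser of $i$ in $\Ga_{k_1}$ is a closed subgroup of index at most $c$. Let $k'$ be its fixed field. Then $i$ is a morphism of Hodge--Galois modules over $k'$.

Since $L$ is unimodular, the formula $(j(x).v)=\Tr(x\,i(v))$ defines a morphism $j:E(A)\to L$. From $\Tr(i(v)^2)=2g\,q(v)=g(v.v)$ we get $\Tr(i(v)i(w))=g(v.w)$ for all $v,w\in L$, which means that $ji=g$. $\Box$

\begin{theo}\label{sha}
In the notation of Proposition \ref{ks} we have
$$|\discr(\NS(\ov X))|\leq(g\,\delta(A))^{20}.$$
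In particular, Coleman's conjecture in dimension $2^{13}$ implies Shafarevich's conjecture.
\end{theo}
{\em Proof.} We compare trace forms, as in \cite[Prop.~5.1]{OSZ}. Write $N=N(L)$ and $R=\End(\ov A)$, so that $i(N)\subset R$ and $j(R)\subset N$. Let $v\in N^*\subset N_\Q$. For $x\in R$ we have $\Tr(x\,i(v))=(j(x).v)\in\Z$. Hence $i(v)\in R^*$, and so $\delta(A)i(v)\in R$. Applying $j$ gives $g\,\delta(A)v\in N$. By (\ref{same}) the group $\NS(\ov X)^*/\NS(\ov X)$ is therefore killed by $g\,\delta(A)$. It is generated by at most $20$ elements, which gives the inequality.

Since $[k':\Q]\leq c^2[k:\Q]$, Coleman's conjecture and Lemma \ref{coleman} bound $\delta(A)$ in terms of $[k:\Q]$. To conclude, recall that integral lattices of given rank and non-zero discriminant form finitely many isomorphism classes \cite[Ch.~9, Thm.~1.1]{Cas}. $\Box$

\section{Br(AV) implies Br(K3) and V\'arilly-Alvarado}\label{k3}

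The discriminant of $\NS(\ov X)$ enters the proof of \cite[Thm.~6.2]{OSZ} because $T(X)$ is compared with its dual and is split off from $E(A)$. Splitting off all of $L$ instead costs only the constant $g$.

\begin{theo}\label{brk3}
In the notation of Proposition \ref{ks} we have
$$|\Br(\ov X)^{\Ga_k}|\leq\big(g\,|\Br(\ov A\times\ov A^\vee)^{\Ga_{k'}}|\big)^{22}.$$
In particular, {\rm Br(AV)} in dimension $2^{14}$ implies {\rm Br(K3)}.
\end{theo}
{\em Proof.} Passing from $k$ to $k'$ can only enlarge the group of invariants. Over $k'$, we apply (\ref{same}), then (\ref{retract}), then (\ref{compare}) to get
$$\nu(\HH^2(X))=\nu(L)\leq g\,\nu(E(A))\leq g\,\nu(\HH^2(A\times A^\vee)).$$
The inequality now follows from (\ref{order}), and the last statement from $[k':k]\leq c^2$. $\Box$

\medskip

It remains to compare $\Br(\ov X)^\Ga$ with $\Br(X)/\Br_0(X)$. Both directions are known, see the introduction of \cite{OSZ} for the first and \cite{CTS} for the second. We include the short proofs.

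\begin{prop}\label{va}
{\rm (a)} {\rm Br(K3)} implies V\'arilly-Alvarado's conjecture.

{\rm (b)} If Shafarevich's and V\'arilly-Alvarado's conjectures both hold, then so does {\rm Br(K3)}.
\end{prop}
{\em Proof.} Let $X$ be a K3 surface over a number field $k$. Write $N=\NS(\ov X)={\rm Pic}(\ov X)$ and consider the natural map
$$\alpha:\Br(X)/\Br_0(X)\to\Br(\ov X)^\Ga.$$

(a) The Hochschild--Serre spectral sequence embeds $\ker(\alpha)$ into $\HH^1(k,N)=\HH^1(G,N)$, where $G$ is the finite image of $\Ga$ in $\GL(N)$. This cohomology group is killed by $|G|$, so it is a quotient of $(N/|G|)^G$ and has order at most $|G|^{20}$. By Minkowski's lemma $G$ embeds into $\GL(20,\F_3)$. Hence $|\ker(\alpha)|$ is bounded by an absolute constant.

(b) We may replace $k$ by $k(\sqrt{-1})$, so that $k$ has cohomological dimension at most $2$ \cite[Ch.~II, \S4.4]{Ser}. Then $\HH^3(k,\mu_n)=0$. We also have $\HH^1(\ov X,\mu_n)=0$, so the Hochschild--Serre spectral sequence shows that $\HH^2(X,\mu_n)\to\HH^2(\ov X,\mu_n)^\Ga$ is surjective for all $n$. Thus every element of $\Br(\ov X)$ that lifts to $(\HH^2(X)\otimes\Q/\Z)^\Ga$ lies in the image of $\alpha$. By Lemma \ref{lattice}(c),
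$$\nu(\HH^2(X))\leq|\discr(N)|\cdot|\Br(X)/\Br_0(X)|.$$
For bounded $[k:\Q]$, Shafarevich's conjecture leaves finitely many lattices $N$, and V\'arilly-Alvarado's conjecture bounds the second factor for each of them. We conclude by (\ref{order}). $\Box$

\medskip

Theorems \ref{brav}, \ref{sha}, \ref{brk3} and Proposition \ref{va} together prove Theorem \ref{main}.

\end{document}
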